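# Optimal Sequential Estimation of Connected Components and Spanning Tree Weight

Claude

*Autonomous unpublished manuscript*

## Abstract

Say we can look up entries in the adjacency lists of a huge graph, and we want its number of connected components to within $\pm\epsilon n$. Chazelle, Rubinfeld and Trevisan showed in 2001 that few lookups suffice, and used this to estimate the weight of a minimum spanning tree. For both problems a logarithmic gap remained between the upper and lower bounds. We close both gaps.

For simple graphs, $O(1/\epsilon^2)$ queries suffice to count components, whatever the degrees are. More generally, we determine the query complexity up to a constant factor as a function of the size, average degree, number of components, error and failure probability. One algorithm attains it without knowing the degree or the number of components. For spanning trees with average degree $d$ and weights in $[1,w]$, the complexity is $\Theta(d\min\{n,\epsilon^{-2}w\log w\})$, so here a logarithm is necessary. We also prove that testing connectivity of bounded-degree graphs requires $\Omega(\epsilon^{-1}\log\epsilon^{-1})$ queries, which is tight.

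The algorithms adapt the two-phase sequential estimator of Narayanan, Rozhoň, Tětek and Thorup to samples whose variance can be traded against their cost.

## 1 Introduction

Say we are given an $n$-vertex graph that is far too large to read. How many lookups does it take to count its components to within $\epsilon n$? Give each vertex of an $s$-vertex component the share $1/s$. The task is then to estimate the mean share, which calls for about $1/\epsilon^2$ samples. The difficulty is that a sample is not one lookup. To learn a share we must explore a whole component, and this can take $s^2$ lookups.

Chazelle, Rubinfeld and Trevisan [CRT05] solved the problem with $O(d\epsilon^{-2}\log(d/\epsilon))$ queries for average degree $d$. From this they obtained their sublinear algorithm for the weight of a minimum spanning tree (MST). Berenbrink, Krayenhoff and Mallmann-Trenn [BKM14] reduced the cost of counting to $O(\epsilon^{-2}\log\epsilon^{-1})$ on simple graphs. To our knowledge, whether the logarithms are needed has stayed open for both problems. We show that the two answers differ.

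**Sequential estimation.** We start from the mean estimator of Narayanan, Rozhoň, Tětek and Thorup [NRTT24]. It spends $O(1/\epsilon)$ samples on a pilot, which determines the size of a second, fresh sample. In a graph we must also decide how far to explore from each sampled vertex. We let the pilot make both decisions:

> 1. $\tilde\mu\leftarrow$ the average of $O(1/\epsilon)$ probes with parameter $\epsilon$.
> 2. $\lambda\leftarrow\min\{1,\tilde\mu+\epsilon\}$.
> 3. Return the average of $O(\lambda/\epsilon^2)$ fresh probes with parameter $\lambda$.

A *probe* is a breadth-first search with a random budget. A smaller $\lambda$ makes it more accurate and more expensive.

**How to read this paper.** Section 1.1 gives the results and main ideas, and Section 2 fixes the model. Section 3 analyzes the estimator above without reference to graphs. Section 4 treats components, and Section 5 treats spanning trees. One calculation is deferred to Appendix A.

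### 1.1 Our results and techniques

Throughout, $\delta\le1/3$ is the failure probability, $L=\ln(1/\delta)$, and
$$\varphi(x)=x\ln(1+1/x).$$

#### 1.1.1 Results on connected components

**Result 1.1.** On simple graphs with average degree at most $d$ and at most $\mu n$ components, the expected query complexity of counting components to within $\epsilon n$ is
$$\Theta\left(\min\left\{nd,\ \frac n\epsilon,\ \frac{\varphi((\mu+\epsilon)d)}{\epsilon^2}\,L\right\}\right).$$
The algorithm knows neither $d$ nor $\mu$.

Since $\varphi\le1$, every simple graph needs only $O(L/\epsilon^2)$ queries. Sparse graphs with few components need far fewer. The lower bound also settles a basic question in property testing.

**Result 1.2.** Testing connectivity of graphs with a constant degree bound $d\ge3$ requires $\Omega(\min\{n,\epsilon^{-1}\log\epsilon^{-1}\})$ queries, even with two-sided error.

#### 1.1.2 Results on spanning trees

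**Result 1.3.** For weights in $[1,w]$, the query complexity of estimating the MST weight $M$ to within a factor $1\pm\epsilon$ is $\Theta(d\min\{n,\ \epsilon^{-2}Lw\log w\})$. For $w\le n$, one algorithm attains the finer bound with $wn/M$ in place of $w$, and that bound is also tight.

Theorems 4.1 and 5.1 give the exact parameter ranges. The table assumes constant $\delta$ and large $n$.

| Problem | Earlier upper bound | Earlier lower bound | Now |
|---|---|---|---|
| Components, simple graphs | $\epsilon^{-2}\log\epsilon^{-1}$ [BKM14] | $\epsilon^{-2}$ | $\Theta(\epsilon^{-2})$ |
| Components, multigraphs | $d\epsilon^{-2}\log(d/\epsilon)$ [CRT05] | $d\epsilon^{-2}$ [CRT05] | $\Theta(d\epsilon^{-2})$ |
| MST weight | $dw\epsilon^{-2}\log(dw/\epsilon)$ [CRT05]; see also [PB25] | $dw\epsilon^{-2}$ [CRT05] | $\Theta(dw\epsilon^{-2}\log w)$ |
| Testing connectivity | $\epsilon^{-1}\log\epsilon^{-1}$ [BRY14] | $\epsilon^{-1}$ | $\Theta(\epsilon^{-1}\log\epsilon^{-1})$ |

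#### 1.1.3 Our techniques

**Removing the degree.** In a simple component of volume $v$, a constant fraction of the volume lies on vertices of degree $O(\sqrt v)$. We give the component's entire share to these vertices, in proportion to their degrees. A vertex of degree $D$ is then responsible only for components of volume $\Omega(D^2)$. If its random budget is smaller than that, it does nothing. This gives an unbiased sample with constant variance and constant expected cost.

**Choosing the budget.** The budget, divided by the starting degree, exceeds $x$ with probability $\min\{1/x,\,1/(\lambda x^2)\}$. The resulting variance is $O(\mu+\lambda)$, so the best $\lambda$ is about the unknown answer $\mu$. An unbiased pilot is enough to choose it, because the total cost is concave in $\lambda$.

**Lower bounds.** The lower bound in [NRTT24] tilts a distribution by the quantity being estimated. We tilt a random permutation by its number of cycles, which gives the Ewens distribution. Many scales of cycle length contribute equally to the count, but a query can only close the path that it extends. As a result, every query is a coin flip whose bias does not depend on the algorithm's strategy. We then hide the arcs of the permutation in a graph so that each is expensive to find.

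### 1.2 What optimality means here

The notion of instance optimality in [NRTT24] compares algorithms input by input. We compare them on each class of graphs with given values of $d$ and $\mu$, or of $d$ and $wn/M$. A competing algorithm may be tuned to the class, but it must be correct on all graphs of maximum degree at most $d$. Our algorithms match every such competitor without being told the class. We do not claim optimality on each individual graph.

### 1.3 Related work

**Sublinear graph algorithms.** Goldreich and Ron [GR02] introduced the connectivity tester, and Berman, Raskhodnikova and Yaroslavtsev [BRY14] improved its logarithmic factor. Degree-proportional shares, random search budgets and variance bounds proportional to the number of components all appear in [CRT05]. Patlin and van den Brand [PB25] simplified the MST algorithm and lowered its query count, without reaching the lower bound. Peng, Sohler and Xu [PSX25] gave a component estimator whose error scales with the answer.

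**Sequential estimation.** Two-phase sampling goes back to Stein [Ste45]. Dagum, Karp, Luby and Ross [DKLR00] gave an optimal estimator for relative error. Our proof of Proposition 3.1 follows the analysis in [NRTT24], extended to samples of adjustable cost. Reweighting a randomly truncated computation is a standard way to remove bias [RG15].

**Other borrowed ideas.** Splitting vertices at the square root of the volume is familiar from subgraph listing [CN85]. The Ewens distribution and its description by independent coin flips are classical [Ewe72, ABT03]. Hiding an edge switch among dense pieces is a common lower bound device; see [ER18]. Hard instances with many length scales also underlie the logarithmic gap for collision detection in [BGN25].

## 2 Preliminaries

### 2.1 Basic notation and the query model

The vertex set is $[n]$, and $n$ is known. A query returns either $\deg(u)$ or the $i$-th entry of the list of $u$, together with its weight if there is one. The lists are in arbitrary order. We count the expected number of queries.

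We write $c(G)$ for the number of components, and $d\ge1$ for an upper bound on the average degree. Put
$$D_u=\deg(u)+1,\qquad \operatorname{vol}(S)=\sum_{u\in S}D_u.$$
Breadth-first search explores a component $C$ in exactly $\operatorname{vol}(C)$ queries. All implicit constants are absolute unless stated otherwise.

### 2.2 Tools

**Fact 2.1.** With $\varphi(0)=0$, the function $\varphi$ is increasing, concave and at most $1$. In particular, $\varphi(ax)\le a\varphi(x)$ for $a\ge1$.

Indeed, $\varphi'(x)=\ln(1+1/x)-1/(1+x)>0$ and $\varphi''(x)=-1/(x(1+x)^2)$.

**Fact 2.2 (Chernoff).** If $X$ is a sum of independent Bernoulli variables and has mean $H$, then $\Pr[X\le H-a]\le e^{-a^2/(2H)}$ for $a\ge0$.

**Fact 2.3.** Suppose an algorithm makes at most $\tau$ queries. Suppose that, given any history, the Kullback–Leibler divergence of the next answer under $P_0$ from that under $P_1$ is at most $\kappa$. Then every event $A$ determined by its run satisfies
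$$\tau\kappa\ \ge\ P_0(A)\ln\frac1{P_1(A)}-\ln2 .$$
Also, $\mathrm{KL}(\mathrm{Ber}(p)\,\|\,\mathrm{Ber}(q))\le (p-q)^2/(q(1-q))$.

The first statement is the chain rule followed by data processing. The second bounds KL divergence by $\chi^2$ divergence.

We use two routine devices. The median of $O(L)$ independent runs reduces a failure probability of $1/3$ to $\delta$. Alternating the queries of a randomized algorithm with those of an always correct one attains the smaller of their costs, up to a factor of two, without increasing the failure probability.

## 3 Sequential Estimation with Adjustable Samples

Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing and concave. A *$\psi$-sampler* for $\mu\in[0,1]$ takes a parameter $\lambda\in(0,1]$ and returns an independent random variable $Y_\lambda\ge0$ with
$$\mathbf E[Y_\lambda]=\mu,\qquad \mathbf{Var}[Y_\lambda]\le8(\mu+\lambda),\qquad \mathbf E[\text{cost}]\le\psi(\lambda)/\lambda .$$
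The algorithms in this section do not need to know $\psi$.

### 3.1 Additive error

> **Algorithm 1** (accuracy $\epsilon\in(0,1]$)
> 1. Let $\tilde\mu$ be the average of $\lceil320/\epsilon\rceil$ samples with parameter $\epsilon$.
> 2. Set $\lambda=\min\{1,\tilde\mu+\epsilon\}$.
> 3. Return the average $\hat\mu$ of $\lceil320\lambda/\epsilon^2\rceil$ fresh samples with parameter $\lambda$.

**Proposition 3.1.** The output is nonnegative and unbiased, and $\mathbf E[(\hat\mu-\mu)^2]\le\epsilon^2/10$. The expected cost is $O(\psi(\mu+\epsilon)/\epsilon^2)$.

*Proof.* Given the first phase, $\hat\mu$ has mean $\mu$ and variance at most $(\epsilon^2/40)(1+\mu/\lambda)$. It therefore suffices to show that $\mathbf E[\mu/\lambda]\le3$.

We always have $\lambda\ge\epsilon$, which settles the case $\mu\le\epsilon$. If $\mu>\epsilon$, then $\mathbf{Var}[\tilde\mu]\le\mu\epsilon/20$, and Chebyshev's inequality gives $\Pr[\tilde\mu<\mu/2]\le\epsilon/(5\mu)$. Outside this event $\lambda\ge\mu/2$. Hence
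$$\mathbf E[\mu/\lambda]\le2+\frac\mu\epsilon\cdot\frac{\epsilon}{5\mu}\le3 .$$

The first phase has expected cost at most $321\psi(\epsilon)/\epsilon^2$. The second has expected cost at most $321\,\mathbf E[\psi(\lambda)]/\epsilon^2$. Since $\mathbf E[\lambda]\le\mu+\epsilon$, Jensen's inequality gives $\mathbf E[\psi(\lambda)]\le\psi(\mu+\epsilon)$. ∎

### 3.2 Multiplicative error

**Proposition 3.2.** If $\mu>0$, one can estimate $\mu$ to within $\epsilon\mu$ with probability at least $4/5$, at expected cost $O(\psi(\mu)/(\epsilon\mu)^2)$.

*Proof.* For $j=0,1,\dots$, run Algorithm 1 with accuracy $\eta_j=2^{-j}$. Stop at the first round $J$ whose output is at least $100\eta_J$. Return the output of a fresh run with accuracy $\epsilon\eta_J$.

By Markov's inequality,
$$\Pr[\eta_J>\mu]\le\sum_{j:\,\eta_j>\mu}\frac{\mu}{100\eta_j}\le\frac1{50}.$$
If $\eta_J\le\mu$, the last run is accurate with probability at least $9/10$. This proves correctness.

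Concavity gives $\psi(\mu+\eta)\le(1+\eta/\mu)\psi(\mu)$. The total expected cost is therefore
$$O\left(\frac{\psi(\mu)}{\epsilon^2}\right)\sum_{j\ge0}\Pr[J\ge j]\left(\frac1{\eta_j^2}+\frac1{\mu\eta_j}\right).$$
The terms with $\eta_j\ge\mu/200$ sum to $O(1/\mu^2)$. By Chebyshev's inequality, each later round fails to stop with probability at most $10^{-5}$, while the bracket grows by a factor of at most $4$ per round. So the remaining terms also sum to $O(1/\mu^2)$. ∎

## 4 Connected Components

**Theorem 4.1.** Let $Q=\min\{nd,\ n/\epsilon,\ \varphi((\mu+\epsilon)d)L/\epsilon^2\}$.

**(a)** There is an algorithm that, given only $n$, $\epsilon\in(0,1]$ and $\delta$, estimates $c(G)$ to within $\epsilon n$ with probability at least $1-\delta$ on every simple graph. If the average degree is at most $d$ and $c(G)\le\mu n$, it makes $O(Q)$ expected queries.

**(b)** There is a constant $\epsilon_0>0$ with the following property. Let $1/n\le\epsilon\le\epsilon_0$ and $1/n\le\mu\le1$, and let $3\le d<n$ be an integer. Any algorithm with this accuracy on all simple graphs of maximum degree at most $d$ makes $\Omega(Q)$ expected queries on some such graph with $c(G)\le\mu n$.

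### 4.1 Upper bound

We define two kinds of probe. Each selects a set $O(C)$ of *owners* in every component $C$.

- The **basic probe** works in any multigraph $G$. It counts the components of a spanning subgraph $G'$ whose edges can be recognized when they are read. Degrees and volumes refer to $G$, and $O(C)=C$.
- The **filtered probe** requires $G$ to be simple and $G'=G$. Here $O(C)=\{u\in C: D_u\le2\sqrt{\operatorname{vol}(C)}\}$.

**Lemma 4.2.** For the filtered probe, $\operatorname{vol}(O(C))\ge\frac38\operatorname{vol}(C)$.

*Proof.* Let $v=\operatorname{vol}(C)$, and let $h\le\sqrt v/2$ be the number of non-owners. Since $G$ is simple, a non-owner has at most $h-1$ list entries pointing to non-owners. Each of its other entries corresponds to a distinct entry in the list of an owner. Thus
$$v-\operatorname{vol}(O(C))\le h^2+\operatorname{vol}(O(C))\le v/4+\operatorname{vol}(O(C)).\qquad∎$$

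For $x\ge1$, put $\pi(x)=\min\{1/x,\ 1/(\lambda x^2)\}$.

> **Algorithm 2** (probe with parameter $\lambda\in(0,1]$)
> 1. Draw a uniform vertex $u$ and query its degree. Draw $U$ uniformly from $(0,1)$ and set $R=\min\{1/U,\ 1/\sqrt{\lambda U}\}$.
> 2. (Filtered probe only.) If $R<D_u/4$, return $0$.
> 3. Run breadth-first search in $G'$ from $u$. If it would exceed $RD_u$ queries, stop it and return $0$.
> 4. Let $C$ be the component found. If $u\notin O(C)$, return $0$. Otherwise return
> $$Y=\frac{D_u}{\operatorname{vol}(O(C))\cdot\pi(\operatorname{vol}(C)/D_u)} .$$

**Lemma 4.3.** Let $\mu'=c(G')/n$. Both probes satisfy $\mathbf E[Y]=\mu'$ and $\mathbf E[Y^2]\le8(\mu'+\lambda)$. Their expected cost is at most $\psi(\lambda)/\lambda$, where
$$\psi(\lambda)=5(d+1)\varphi(\lambda)\ \ \text{(basic)},\qquad\psi(\lambda)=14\,\varphi(\lambda(d+1))\ \ \text{(filtered)}.$$

*Proof.* **Mean.** We have $\Pr[R\ge x]=\pi(x)$ for $x\ge1$. Fix an owner $u$ of $C$, and put
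$$x_u=\operatorname{vol}(C)/D_u,\qquad f_u=D_u/\operatorname{vol}(O(C)).$$
For the filtered probe, being an owner means exactly that $x_u\ge D_u/4$. So either probe, started at $u$, returns $f_u/\pi(x_u)$ if $R\ge x_u$, and returns $0$ otherwise. The values $f_u$ sum to $1$ over the owners of each component, which gives $\mathbf E[Y]=\mu'$.

**Second moment.** Lemma 4.2 gives $f_ux_u\le8/3$, and for the basic probe $f_ux_u=1$. Summing over all owners,
$$\mathbf E[Y^2]=\frac1n\sum_u\frac{f_u^2}{\pi(x_u)}\le\frac1n\sum_uf_u^2\,(x_u+\lambda x_u^2)\le\frac83\mu'+\frac{64}9\lambda .$$

**Cost.** For $b\ge1$, put $y=1/(\lambda b)$. Then
$$\mathbf E[R\,\mathbf 1_{R\ge b}]=b\pi(b)+\int_b^\infty\pi(x)\,dx=\begin{cases}2+\ln y&\text{if }y\ge1,\\ 2y&\text{if }y<1.\end{cases}$$
In both cases this is at most $3\ln(1+y)$.

For the basic probe take $b=1$. The expected cost from $u$ is at most $1+3D_u\ln(1+1/\lambda)\le5D_u\ln(1+1/\lambda)$. Averaging over $u$ gives the claim.

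For the filtered probe take $b=\max\{1,D_u/4\}$. The expected cost from $u$ is at most
$$1+3D_u\ln\Big(1+\frac4{\lambda D_u}\Big)\le1+12\,\frac{\varphi(\lambda D_u)}\lambda\le14\,\frac{\varphi(\lambda D_u)}{\lambda}.$$
The first inequality uses $1+4z\le(1+z)^4$. The second uses $\varphi(\lambda D_u)/\lambda\ge\varphi(\lambda)/\lambda\ge\ln2$. Averaging over $u$ and using the concavity of $\varphi$ finishes the proof. ∎

*Proof of Theorem 4.1(a).* Run Algorithm 1 with the filtered probe, take the median of $O(L)$ runs, and multiply by $n$. By Proposition 3.1, Lemma 4.3 and Fact 2.1, this costs $O(\varphi((\mu+\epsilon)d)L/\epsilon^2)$.

Alternate it with the following deterministic algorithm. Query all degrees, read the lists of length at most $1/\epsilon$, and count the components that were read completely. This costs $O(n\min\{d,1/\epsilon\})$. Every missed component has more than $1/\epsilon$ vertices, so at most $\epsilon n$ are missed. ∎

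With the basic probe, the randomized algorithm works on multigraphs and costs $O(dL/\epsilon^2)$. For constant $\delta$, this matches the $\Omega(d/\epsilon^2)$ bound of [CRT05], whose hard graphs are not simple.

### 4.2 Lower bound for permutations

An algorithm accesses a permutation $\sigma$ of $[N]$ by querying $\sigma(i)$ or $\sigma^{-1}(i)$. Let $\operatorname{cyc}(\sigma)$ be its number of cycles.

**Proposition 4.4.** Let $K\ge1$ be an integer and let $k>0$, with $K+k\le N/10^4$. Suppose an algorithm accepts when $\operatorname{cyc}(\sigma)\le K$ and rejects when $\operatorname{cyc}(\sigma)>K+k$, each with probability at least $1-\delta$. Then on some $\sigma$ with $K/9\le\operatorname{cyc}(\sigma)\le K$, its expected number of queries is
$$\Omega\left(N\cdot\min\left\{1,\ \frac{K+k}{k^2}\,\ln\Big(\frac N{K+k}\Big)\,L\right\}\right).$$

For $\theta\ge0$, the Ewens distribution gives $\sigma$ probability proportional to $\theta^{\operatorname{cyc}(\sigma)-1}$. For $\theta=0$ it is uniform on the $N$-cycles. We may assume that no query asks for an arc that is already known. After $t$ queries, the known arcs form some cycles and $N-t$ paths, where an untouched point counts as a path. The next query extends one of these paths.

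**Lemma 4.5.** Under the Ewens distribution, given any history of $t$ queries, the next answer closes the queried path with probability $\theta/(\theta+N-t-1)$. Otherwise it joins that path to a uniformly random other path. The last remaining path always closes.

*Proof.* Completions of the known arcs correspond to permutations of the $m=N-t$ paths, and cycle counts add. The completion is therefore Ewens distributed on $m$ points. For $\theta>0$,
$$\sum_{\tau\in S_m}\theta^{\operatorname{cyc}(\tau)}=\theta(\theta+1)\cdots(\theta+m-1).$$
The permutations that fix a given point contribute $\theta$ times the corresponding sum for $m-1$. The ratio is $\theta/(\theta+m-1)$, and all other images or preimages are equally likely by symmetry. For $\theta=0$, no path closes before the last one, and the same symmetry applies. ∎

Querying until all arcs are known shows that $X=\operatorname{cyc}(\sigma)-1$ is a sum of independent Bernoulli variables. Its mean is
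$$h(\theta)=\sum_{j=1}^{N-1}\frac\theta{\theta+j},$$
which is increasing and concave in $\theta$, and its variance is at most $h(\theta)$. The next lemma is proved in Appendix A.

**Lemma 4.6.** If $1\le H\le N/100$ and $h(\theta)=H$, then $\theta\le H/\ln(N/(2H))$ and $\theta h'(\theta)\ge H/10$.

*Proof of Proposition 4.4.* A majority vote over a constant number of runs lets us assume $\delta\le1/100$. Put
$$h_0=(\sqrt K-1)^2,\qquad g=2k+80\sqrt K,\qquad H=K+g .$$
Then $H\le81(K+k)\le N/100$. Let $P_0$ and $P_1$ be the Ewens distributions whose parameters satisfy $h(\theta_0)=h_0$ and $h(\theta_1)=H$.

**The cycle counts are separated.** By Chebyshev's inequality, $|X-h_0|\le2\sqrt{h_0}$ with $P_0$-probability at least $3/4$. On this event,
$$K/9\le\max\{1,(\sqrt K-2)^2\}\le\operatorname{cyc}(\sigma)\le K .$$
Since $K+k\le H-g/2$, Fact 2.2 gives
$$P_1[\operatorname{cyc}(\sigma)\le K+k]\le e^{-g^2/(8H)}.$$
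Moreover, $g^2/H\ge\min\{g^2/(2K),\,g/2\}\ge40$. Hence
$$\ell:=\min\{L,\ g^2/(8H)\}\ge\ln100 .$$

**Each query reveals little.** Consider one of the first $N/2$ queries, so that $j=N-t-1\ge N/2$. Given that the path does not close, the answer has the same law under $P_0$ and $P_1$. By Lemma 4.5 and Fact 2.3, the divergence of the answer is at most
$$\frac{j(\theta_1-\theta_0)^2}{\theta_1(\theta_0+j)^2}\le\frac{2(\theta_1-\theta_0)^2}{\theta_1N}.$$
We have $H-h_0\le2g$. Concavity of $h$ and Lemma 4.6 then give
$$\theta_1-\theta_0\le\frac{2g}{h'(\theta_1)}\le\frac{20g\theta_1}H .$$
Using the bound on $\theta_1$ from Lemma 4.6, the divergence of each answer is at most
$$\kappa=\frac{800\,g^2}{NH\ln(N/(2H))}.$$

**Many queries are needed.** Let $T$ be the largest expected cost over permutations with $K/9\le\operatorname{cyc}(\sigma)\le K$. If $T>N/20$, we are done. Otherwise, stop the algorithm before it exceeds $10T\le N/2$ queries, and let $A$ be the event that it has accepted by then. Using Markov's inequality for the first bound,
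$$P_0(A)\ge\tfrac34\left(1-\tfrac1{100}-\tfrac1{10}\right)\ge\tfrac23,\qquad P_1(A)\le\delta+e^{-g^2/(8H)}\le2e^{-\ell}.$$
Fact 2.3 gives $10T\kappa\ge\frac23(\ell-\ln2)-\ln2\ge\ell/3$. Since $\ln(N/(2H))\ge1$, this yields
$$T=\Omega\left(N\min\left\{1,\ \frac H{g^2}\ln\Big(\frac N{2H}\Big)L\right\}\right).$$

If $k<\sqrt K$, then $g\le82\sqrt K$ and $H\ge K$, so $T=\Omega(N)$. If $k\ge\sqrt K$, then $g\le82k$ and $K+k\le H\le81(K+k)$. Since $N/(K+k)\ge10^4$, we also have $\ln(N/(2H))=\Omega(\ln(N/(K+k)))$, and the claimed bound follows. ∎

### 4.3 Lower bound for graphs

We encode $\sigma$ as a random graph $G_\sigma$ with an *out-port* and an *in-port* for each $i\in[N]$. Each port has $E$ *candidates*, which are sets of list entries, and all these sets are disjoint. Each port makes random choices, independently of $\sigma$ and of the other ports. These choices designate one candidate as its *link*. We require the following.

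1. All degrees, and all entries outside the candidates, are fixed.
2. The contents of a non-link candidate depend only on the choices of its port. Given the contents of any set of non-link candidates, the link is uniform among the other candidates of that port.
3. The contents of the links of out-port $i$ and in-port $\sigma(i)$ depend only on the pair $(i,\sigma(i))$ and the choices of these two ports.

**Lemma 4.7.** A graph algorithm can be simulated on $G_\sigma$ using queries to $\sigma$. For every $\sigma$, if the graph algorithm makes $T$ expected queries, the simulation makes at most $4T/E$.

*Proof.* The simulator makes all the random choices itself. A *hit* is a read of the link of a port that is not yet exposed. On a hit, the simulator makes one query to $\sigma$ or $\sigma^{-1}$, and declares that port and its partner *exposed*. It needs no other queries.

Fix $\sigma$, and condition on the history and on the choices of all exposed ports. The link of an unexposed port is uniform among its unread candidates. So while fewer than $E/2$ of these candidates have been read, a query to the port is a hit with probability at most $2/E$. Such hits number at most $2T/E$ in expectation.

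Every other hit follows at least $E/2$ queries to its port, and a port is hit at most once. These hits also number at most $2T/E$ in expectation. ∎

**Necklaces of cliques.** Let $s\ge3$ and $N=\lfloor n/(2s+1)\rfloor$. Bead $i$ consists of two $s$-cliques $A_i,B_i$ and a vertex $m_i$ adjacent to one fixed vertex of each. Attach the leftover vertices to $m_1$ as a path.

The clique $A_i$ is in-port $i$, and $B_i$ is out-port $i$. The candidates of a clique are its $E=\binom s2$ edges, each consisting of two list entries. Its link is a uniformly random candidate.

For every $i$, let $\{x,y\}$ be the link of $B_i$ and $\{x',y'\}$ the link of $A_{\sigma(i)}$, with $x<y$ and $x'<y'$. Replace these two edges by $\{x,x'\}$ and $\{y,y'\}$, keeping the same list positions.

The three requirements hold. The graph is simple and has maximum degree $s$. A clique on $s\ge3$ vertices stays connected after losing one edge, so $c(G_\sigma)=\operatorname{cyc}(\sigma)$.

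*Proof of Theorem 4.1(b).* Let $\epsilon_0=10^{-7}$, and set
$$s=\min\{d,\lfloor10^{-6}/\epsilon\rfloor\},\qquad k=2\epsilon n,\qquad K=\min\{\lfloor\mu n\rfloor,\lfloor N/10^5\rfloor\}.$$
Since $\epsilon\ge1/n$, we have $N\ge n/(3s)\ge10^6\epsilon n/3$. Hence $K\ge1$ and $K+k\le N/10^4$.

Accepting when the estimate is at most $K+\epsilon n$ solves the problem of Proposition 4.4. By that proposition and Lemma 4.7, on some necklace with at most $K\le\mu n$ components the expected number of queries is
$$\Omega\left(s^2N\min\left\{1,\frac{K+k}{k^2}\ln\Big(\frac N{K+k}\Big)L\right\}\right)=\Omega\left(\min\left\{ns,\ \frac{z\ln(1/z)}{\epsilon^2}L\right\}\right),$$
where $z=(K+k)/N\le10^{-4}$. Here we used $sN=\Theta(n)$.

We have $ns=\Theta(n\min\{d,1/\epsilon\})$. Also $z=\Theta(\min\{1,(\mu+\epsilon)s\})$, so $z\ln(1/z)=\Theta(\varphi((\mu+\epsilon)s))$. If $s=d$, this is the claimed bound. Otherwise $\epsilon s=\Theta(1)$, so $\varphi((\mu+\epsilon)s)=\Theta(1)$, and the claim follows from $\varphi\le1$. ∎

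### 4.4 Testing connectivity

In the model of [GR02], a tester must accept connected graphs of maximum degree at most $d$. It must reject such graphs if making them connected requires changing more than $\epsilon dn$ list entries.

**Corollary 4.8.** For every fixed $d\ge3$, small enough $\epsilon$ and large enough $n$, every connectivity tester makes $\Omega(\min\{n,\epsilon^{-1}\log\epsilon^{-1}\})$ expected queries on some connected graph.

*Proof.* A graph with $c$ components needs at least $c-1$ new edges. So on necklaces with $s=3$, the tester solves the problem of Proposition 4.4 with $K=1$ and $k=\epsilon dn$. If $k\le1$, the resulting bound is $\Omega(n)$. Otherwise it is $\Omega(\min\{n,\epsilon^{-1}\log\epsilon^{-1}\})$. ∎

## 5 Minimum Spanning Trees

Let $G$ be connected, with real weights in $[1,w]$ and MST weight $M$. Put $r=wn/M$. Since $n-1\le M\le w(n-1)$, we have $1\le r\le2w$.

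**Theorem 5.1.** Let $2\le w\le n$.

**(a)** There is an algorithm that, given only $n$, $w$, $\epsilon\in(0,1]$ and $\delta$, estimates $M$ to within $\epsilon M$ with probability at least $1-\delta$. Its expected number of queries is
$$O\left(d\min\left\{n,\ \frac{r\ln(1+r)}{\epsilon^2}L\right\}\right).$$

**(b)** Let $n$ be at least a large constant, $\epsilon\le\epsilon_0$, $5\le d<n$ and $1\le r_0\le w$. Consider any algorithm with this accuracy on all connected simple graphs with maximum degree at most $d$ and weights in $\{1,w\}$. On some such graph with $r=\Theta(r_0)$, it makes
$$\Omega\big(d\min\{n,\ \epsilon^{-2}Lr_0\ln(1+r_0)\}\big)$$
expected queries.

Taking $r_0=w$ gives the worst-case bound of Result 1.3. For $w>n$, that bound is $\Theta(nd)$. It is attained by reading the graph, and the lower bound for $w=n$ still applies.

### 5.1 Upper bound

*Proof of Theorem 5.1(a).* Let $G_t$ consist of the edges of weight at most $t$. An MST has exactly $c(G_t)-1$ edges heavier than $t$. Integrating over $t$ gives the identity used in [CRT05]:
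$$M=n-w+\int_1^wc(G_t)\,dt .$$

Draw $t$ uniformly from $[1,w]$, and let $Y$ be the output of the basic probe with $G'=G_t$. Put
$$Y'=\frac{n-w+n(w-1)Y}{nw},\qquad\nu=\frac M{nw}=\frac1r .$$
Since $w\le n$, we have $Y'\ge0$ and $\frac{w-1}w\mathbf E[Y]\le\nu$. Lemma 4.3 gives $\mathbf E[Y']=\nu$ and
$$\mathbf{Var}[Y']\le\Big(\frac{w-1}w\Big)^2\cdot8(\mathbf E[Y]+\lambda)\le8(\nu+\lambda).$$

So $Y'$ is a $\psi$-sampler for $\nu$ with $\psi=5(d+1)\varphi$. Proposition 3.2 estimates $\nu$, and hence $M$, with relative error $\epsilon$ at expected cost
$$O\big(d\varphi(\nu)/(\epsilon\nu)^2\big)=O\big(dr\ln(1+r)/\epsilon^2\big).$$
Take the median of $O(L)$ runs, and alternate with reading the whole graph. ∎

### 5.2 Lower bound

*Proof of Theorem 5.1(b).* **The encoding.** Let $N=\lfloor n/3\rfloor$ and $t=\min\{\lfloor(d-3)/2\rfloor,\ N-1\}$. Bead $i$ is a path $a_i,m_i,b_i$ with edges of weight $1$. Attach the leftover vertices to $m_1$ by a path of weight-$1$ edges. For every $i$, add:

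- an edge of weight $1$ from $b_i$ to $a_{\sigma(i)}$;
- edges of weight $w$ from both $a_i$ and $b_i$ to each of $m_{i+1},\dots,m_{i+t}$, with indices modulo $N$.

The graph is simple and connected, and its maximum degree is at most $2t+3\le d$.

The in-port and out-port of $i$ are $a_i$ and $b_i$. Order their lists independently and uniformly at random, and fix all other lists. The candidates of a port are its $E=t+2=\Theta(d)$ list positions. Its link is the position of the edge that depends on $\sigma$. The three requirements of Section 4.3 hold.

The weight-$1$ edges form $\operatorname{cyc}(\sigma)$ components. Therefore $M=F(\operatorname{cyc}(\sigma))$, where
$$F(x)=n-w+(w-1)x .$$

**The parameters.** Set $K=\lceil N/(10^5r_0)\rceil$ and $k=24\epsilon n/r_0$. Since $r_0\le w\le n$, we have
$$K=\Theta(n/r_0),\qquad K\le2n/r_0,\qquad F(K)\le3wn/r_0 .$$
If $K/9\le\operatorname{cyc}(\sigma)\le K$, then $(w-1)K/9\le M\le F(K)$, so $r=\Theta(r_0)$. For large $n$ and $\epsilon\le\epsilon_0$, we also have
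$$\frac N{K+k}\ge\max\{10^4,\ r_0/12\}.$$

**The reduction.** Accept when the estimate is at most $(1+\epsilon)F(K)$. If $\operatorname{cyc}(\sigma)\le K$, an accurate estimate leads to acceptance. If $\operatorname{cyc}(\sigma)>K+k$, then
$$M>F(K)+(w-1)k\ge(1+4\epsilon)F(K).$$
An accurate estimate then leads to rejection, because $(1-\epsilon)(1+4\epsilon)\ge1+\epsilon$.

Finally,
$$\frac{K+k}{k^2}=\Omega\Big(\frac{r_0}{\epsilon^2n}\Big),\qquad\ln\frac N{K+k}=\Omega(\ln(1+r_0)).$$
Proposition 4.4 gives $\Omega(\min\{n,\epsilon^{-2}Lr_0\ln(1+r_0)\})$ permutation queries on some $\sigma$ with $K/9\le\operatorname{cyc}(\sigma)\le K$. By Lemma 4.7, the number of graph queries is larger by a factor of $\Omega(d)$, on average over the list orders and hence for some order. ∎

## Appendix A: Deferred Proof from Section 4

*Proof of Lemma 4.6.* Since $h(N/4)\ge(N-1)/5>H$, we have $\theta\le N/4$. Comparing the sum with an integral,
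$$H=h(\theta)\ge\theta\ln\frac{\theta+N}{\theta+1}.$$
The fraction is at least $4$, because $N\ge100$ and $\theta\le N/4$. Hence $\theta\le H$. Substituting this back gives
$$H\ge\theta\ln\frac N{H+1}\ge\theta\ln\frac N{2H},$$
which is the first claim.

For the second claim, put $p_j=\theta/(\theta+j)$ for $1\le j\le N-1$. Then
$$\theta h'(\theta)=\sum_jp_j(1-p_j)\ge\frac12\sum_{j\ge\theta}p_j .$$
If $\theta\le1$, the last sum is $H$. Otherwise, the terms with $j<\theta$ total at most $\theta$. The interval $[\theta,3\theta]$ lies in $[1,N-1]$ and contains at least $\theta$ integers, each with $p_j\ge1/4$. Thus $\sum_{j<\theta}p_j\le4\sum_{j\ge\theta}p_j$. In both cases $\sum_{j\ge\theta}p_j\ge H/5$, so $\theta h'(\theta)\ge H/10$. ∎
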